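\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\kato}{\mathrm k}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ricm}{\mathrm{Ric}_{-}}
\newcommand{\oRic}{\overline{\mathrm{Ric}}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\BE}{\mathrm{BE}}
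\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\QCD}{\mathrm{QCD}}
\newcommand{\bg}{\bar g}
\newcommand{\bnu}{\bar\nu}
\newcommand{\oB}{\overline B}
\newcommand{\od}{\overline{\mathsf d}}
\newcommand{\di}{\mathop{}\!\mathrm d}
\newcommand{\df}{\coloneqq}

\title{Kato meets Bakry--\'Emery beyond the Dynkin threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carron, Mondello and Tewodrose showed that a complete $n$-manifold is
bi-Lipschitz equivalent to a finite-dimensional $\RCD$ space when the Kato
constant of the negative part $\Ricm$ of its Ricci curvature is less than
$1/(n-2)$. We reach the same conclusion with an arbitrarily large Kato constant:
only the form bound of $\Ricm$ relative to the Laplacian needs to be less than
$1/(n-2)$. We also find the optimal threshold for a hypothesis on the Kato
constant alone. If this constant is less than $(n-1)/(n-2)$, then a bounded time
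change has the measure contraction property, and the manifold satisfies a
Poincar\'e inequality and a Bishop--Gromov inequality with exponent exactly $n$.
Examples show that both thresholds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of lower Ricci curvature bounds survives when the negative
part of the curvature is only controlled in a Kato sense. The known uniform
results require the relevant constant to be small. This paper determines how
much smallness is needed, and in which norm.

Let $(M^n,g)$ be a complete connected Riemannian manifold with volume measure
$\nu_g$ and heat kernel $H$, and let $\Ricm\ge0$ be the negative part of the
lowest eigenvalue of its Ricci tensor. For $V\ge 0$ and $t>0$, put
\[
\kato_t(V)\df\sup_{x\in M}\int_0^t\!\!\int_M H(s,x,y)V(y)\di\nu_g(y)\di s,
\qquad \kato_t(M^n,g)\df\kato_t(\Ricm).
\]
A \emph{time change} of $(M^n,g)$ is a weighted manifold of the form
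$(M,e^{2h}g,e^{2h}\nu_g)$. Carron, Mondello and Tewodrose
\cite[Theorem A]{CMT} proved that under the Dynkin condition
\begin{equation}\label{D}\tag{D}
\kato_T(M^n,g)\le\gamma<\frac1{n-2},
\end{equation}
some time change with $0\le h\le C$ is an $\RCD(-K/T,N)$ space, where $C,K,N$
depend only on $n$ and $\gamma$. Their theorem has since been adapted to
manifolds with boundary \cite{BT} and to tamed spaces \cite{BRRT}. To our
knowledge, the range in \eqref{D} has not been enlarged. For surfaces it imposes
no restriction on $\gamma$, so we assume $n\ge3$ throughout.

Our main result allows any value of the Kato constant.

\begin{thm}\label{A}
Let $(M^n,g)$ be a complete Riemannian manifold. Suppose that
$\kato_T(M^n,g)\le\Gamma$ for some $T,\Gamma\in(0,\infty)$, and that for some
$\gamma\in(0,1/(n-2))$ and $\beta\ge0$,
\begin{equation}\label{F}\tag{F}
\int_M\Ricm\,\phi^2\di\nu_g\le\gamma\int_M|d\phi|_g^2\di\nu_g
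+\frac\beta T\int_M\phi^2\di\nu_g\qquad\text{for all }\phi\in\cC_c^\infty(M).
\end{equation}
Fix a real number
\[
N>n+\frac{(n-2)^2\gamma}{1-(n-2)\gamma}.
\]
Then there are constants $K,C$, depending only on $n,N,\gamma,\beta,\Gamma$, and
$h\in\cC^\infty(M)$ with $0\le h\le C$, such that $(M,e^{2h}g,e^{2h}\nu_g)$ is
an $\RCD(-K/T,N)$ space.
\end{thm}

By \cite[Proposition 3.1]{CMT}, condition \eqref{D} implies \eqref{F} with any
$\gamma'\in(\gamma,1/(n-2))$ in place of $\gamma$ and with
$\beta=-\gamma'\log(1-\gamma/\gamma')$. So Theorem~\ref{A} contains the result
quoted above. It is strictly stronger: Example~\ref{ex:strict} gives sequences
to which it applies with fixed constants, and which satisfy \eqref{D} for no
common $T$. Note also that $N$ does not depend on $\Gamma$. Some bound on the
Kato constant is still needed, see Example~\ref{ex:need}.

Our second result involves the Kato constant only. It multiplies the admissible
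range by $n-1$, and the new threshold
\[
\gamma_n\df\frac{n-1}{n-2}
\]
exceeds $1$ in every dimension. The conclusion is expressed through the measure
contraction property $\MCP$ of Ohta and Sturm and the quasi curvature-dimension
condition $\QCD$ of Milman, which are recalled in Section~\ref{sec:TC}.

\begin{thm}\label{B}
Let $(M^n,g)$ be a complete Riemannian manifold such that, for some $T>0$,
\begin{equation}\label{S}\tag{D$^*$}
\kato\df\kato_T(M^n,g)\le\gamma<\frac{n-1}{n-2}.
\end{equation}
Then there are $C=C(n,\gamma)$ and $h\in\cC^\infty(M)$ with $0\le h\le C\kato$
such that $(M,e^{2h}g,e^{2h}\nu_g)$ satisfies
\[
\MCP(-C\kato/T,\;n+C\kato)\qquad\text{and}\qquad\QCD(1+C\kato,\;-C\kato/T,\;n).
\]
\end{thm}

Write $\cV(x,r)\df\nu_g(B_r(x))/(\omega_nr^n)$, where $\omega_n$ is the volume
of the Euclidean unit ball.

\begin{crl}\label{C}
Assume \eqref{S}. There is $C=C(n,\gamma)$ such that for all $x\in M$,
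$0<r\le R\le\sqrt T$ and $u\in\cC^1(M)$,
\begin{gather}
\cV(x,R)\le e^{C\,\kato_{R^2}(M^n,g)}\,\cV(x,r),\label{eq:BG}\\
\inf_{c\in\R}\int_{B_r(x)}|u-c|\di\nu_g\le Cr\int_{B_{Cr}(x)}|du|_g\di\nu_g.
\label{eq:P}
\end{gather}
\end{crl}

Inequality \eqref{eq:BG} improves on \cite{CMT} even for small $\gamma$. There,
\eqref{D} gives volume comparison with an exponent $N>n$, and the exponent $n$
is obtained under an additional bound on $\int_0^T\kato_t(M^n,g)\di t/t$
\cite[Theorem C]{CMT}. The volume comparison of Wu \cite{Wu} assumes a Sobolev
inequality and a Kato bound on a power of $\Ricm$ larger than one.

Neither threshold can be raised.

\begin{thm}\label{Dthm}
Let $n\ge3$.
\begin{enumerate}[i)]
\item For any $C,K>0$ there is a complete $(M^n,g)$ with
$\kato_1(M^n,g)\le1/(n-2)$, satisfying \eqref{F} with $\gamma=1/(n-2)$ and
$\beta=0$, such that no time change with $0\le h\le C$ satisfies
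$\BE(-K,\infty)$.
\item For any $C>0$ there is a complete $(M^n,g)$ with
$\kato_1(M^n,g)\le\gamma_n$ on which \eqref{eq:P} fails for some ball of
radius $1$.
\item For any $\gamma>\gamma_n$ and $C>0$ there is a complete $(M^n,g)$ with
$\kato_1(M^n,g)\le\gamma$ and $\nu_g(B_1(x))>C\nu_g(B_{1/2}(x))$ for some $x$.
\end{enumerate}
\end{thm}

By i), Theorem~\ref{A} fails at $\gamma=1/(n-2)$, and $\MCP$ cannot be replaced
by $\RCD$ in Theorem~\ref{B}. By ii), at $\gamma=\gamma_n$ no uniformly
bi-Lipschitz change of the metric and the measure, conformal or not, gives
uniform finite-dimensional $\RCD$ bounds. We do not know whether a change other
than a time change can give such bounds under \eqref{S} when
$\gamma\ge1/(n-2)$.

\medskip

As in \cite{CMT}, we take $h=\lambda^{-1}\log\psi$, where $\psi$ is a
supersolution of $\Delta_g-\lambda\Ricm+\kappa$ lying between two positive
constants. Such gauge functions were used by Carron \cite{Car}, and spectral
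conditions of the type \eqref{F} by Carron and Rose \cite{CR}. Devyver
\cite{Dev} obtained a gauge from a form bound when the Kato constant is small
outside a compact set. In Theorem~\ref{A} we need a uniform bound without such
smallness, and with no prior control on the geometry. We therefore make two time
changes. The first uses an arbitrary positive solution, which may be unbounded.
It gives a Harnack inequality on suitably chosen balls, and hence a quasi-metric
Green kernel there. Since the Dirichlet energy is unchanged by a time change, a
theorem of Frazier, Nazarov and Verbitsky \cite{FNV} then turns the form bound
into a pointwise bound. From this we build the bounded gauge that defines the
second time change.

For Theorem~\ref{B} we use the transformation rule with effective dimension
$N=1$, together with the reparametrization of geodesics due to Wylie and
Yeroshkin \cite{WY}. The number $\gamma_n$ is known to be critical for spectral
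Ricci bounds on closed manifolds, by work of Bour and Carron \cite{BC} and of
Antonelli and Xu \cite{AX}. See also Hong and Wang \cite{HW} for weighted volume
estimates along conformal geodesics under spectral bounds.

Section~\ref{sec:TC} collects the curvature conditions and the transformation
rule. Theorems~\ref{A} and~\ref{B} are proved in Sections~\ref{sec:A}
and~\ref{sec:B}. Section~\ref{sec:cons} contains Corollary~\ref{C} and an
application to limit spaces, and Section~\ref{sec:ex} contains the examples.

\section{Weighted Ricci curvature under time change}\label{sec:TC}

All Laplacians are non-negative operators, so that
$\Delta_g\,\chi(u)=\chi'(u)\Delta_gu-\chi''(u)|du|_g^2$. An overline refers to
the metric $\bg$. In particular $\oB_r(x)$ is an \emph{open} $\bg$-ball. The
value of a constant $C$ may change from line to line.

\subsection{Curvature-dimension conditions}
Let $(M^n,\bg,\bnu=e^{-f}\nu_{\bg})$ be a smooth weighted manifold. For
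$N\in\{1\}\cup(n,\infty]$ set
\[
\oRic_N\df\Ric_{\bg}+\nabla^{\bg}df-\frac{df\otimes df}{N-n}.
\]
For $N>n$ we have $\oRic_N\le\oRic_\infty\le\oRic_1$, and $\oRic_N\ge K\bg$ is
equivalent to the Bakry--\'Emery condition $\BE(K,N)$. If $\bg$ is complete, it
is also equivalent to $\RCD(K,N)$, see \cite{St06,Vil}.

For $\alpha,K\ge0$, $\ell>0$ and $t\in[0,1]$, let
\[
\sigma_\alpha^{(t)}(\ell)\df\frac{\sinh(\alpha t\ell)}{\sinh(\alpha\ell)},\qquad
\tau_{-K,N}^{(t)}(\ell)\df t^{\frac1N}\,
\sigma^{(t)}_{\sqrt{K/(N-1)}}(\ell)^{1-\frac1N},
\]
with $\sigma_\alpha^{(t)}(\ell)=t$ when $\alpha\ell=0$. On a complete weighted
manifold, the conditions of \cite{Oh,St06} and \cite{Mil} read as follows.

\begin{defi}
\begin{enumerate}[i)]
\item $\MCP(-K,N)$ holds if, for all $x$ and $t\in(0,1)$, the contraction
$y\mapsto\exp_x(t\exp_x^{-1}y)$ has Jacobian at least
$\tau^{(t)}_{-K,N}(\od(x,y))^N$ with respect to $\bnu$, outside the cut locus
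of $x$.
\item $\QCD(Q,-K,N)$ holds if, for every $L^2$-Wasserstein geodesic
$(\rho_t\bnu)_{t\in[0,1]}$ between absolutely continuous compactly supported
probability measures and every $t\in(0,1)$, almost every transport geodesic
$(c_s)_{s\in[0,1]}$, of length $\ell$, satisfies
\[
\rho_t(c_t)^{-\frac1N}\ge Q^{-\frac1N}\Big(
\tau^{(1-t)}_{-K,N}(\ell)\,\rho_0(c_0)^{-\frac1N}
+\tau^{(t)}_{-K,N}(\ell)\,\rho_1(c_1)^{-\frac1N}\Big).
\]
\end{enumerate}
\end{defi}

For $Q=1$ the second condition is $\mathrm{CD}(-K,N)$.

\subsection{Transformation rule}
Let $\bg=e^{2h}g$ and $\bnu=e^{2h}\nu_g$. Then $f=(n-2)h$, the weighted
Laplacian is $L=e^{-2h}\Delta_g$, and
\begin{equation}\label{eq:energy}
|du|^2_{\bg}\di\bnu=|du|_g^2\di\nu_g.
\end{equation}
The classical formulas for a conformal change are
\begin{align*}
\Ric_{\bg}&=\Ric_g-(n-2)(\nabla^gdh-dh\otimes dh)
+\big(\Delta_gh-(n-2)|dh|_g^2\big)g,\\
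\nabla^{\bg}dh&=\nabla^gdh-2\,dh\otimes dh+|dh|_g^2\,g.
\end{align*}
They give the tensor form of the rule of \cite{St18} and \cite[Lemma 2.2]{CMT}:
\begin{equation}\label{eq:rule}
\oRic_N=\Ric_g+(\Delta_gh)\,g-c_N\,dh\otimes dh,\qquad
c_N\df n-2+\frac{(n-2)^2}{N-n}.
\end{equation}
Observe that $c_\infty=n-2$ and $c_1=1/\gamma_n$.

\begin{lemm}\label{lem:TC}
Let $\lambda\ge c_N$ and $\kappa\ge0$. Let $\varphi>0$ be smooth with
$\Delta_g\varphi\ge(\lambda\Ricm-\kappa)\varphi$. Then the time change by
$h=\lambda^{-1}\log\varphi$ satisfies
$\oRic_N\ge-(\kappa/\lambda)e^{-2h}\bg$.
\end{lemm}

\begin{proof}
We have
$\Delta_gh=\Delta_g\varphi/(\lambda\varphi)+\lambda|dh|_g^2
\ge\Ricm-\kappa/\lambda+c_N|dh|_g^2$. Insert this in \eqref{eq:rule}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

The theorem rests on the following gauge estimate.

\begin{prop}\label{prop:gauge}
Let $(M^n,g)$ be complete, $N\in(n,\infty)$ and $\lambda=c_N$. Let
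$W\ge\lambda\Ricm$ be a smooth function. Assume that $\kato_1(W)\le\Lambda$ and
that, for some $\theta\in(0,1)$ and $b\ge1$,
\begin{equation}\label{eq:form}
\int_MW\phi^2\di\nu_g\le\theta\int_M\big(|d\phi|_g^2+b\phi^2\big)\di\nu_g
\qquad\text{for all }\phi\in\cC_c^\infty(M).
\end{equation}
Then there are $\kappa,C>0$, depending only on $n,N,\theta,b,\Lambda$, and
$\psi\in\cC^\infty(M)$ such that
\[
1\le\psi\le C\qquad\text{and}\qquad\Delta_g\psi-W\psi+\kappa\psi=\kappa.
\]
\end{prop}

Until the end of its proof, constants depend only on $n,N,\theta,b,\Lambda$.
Note that $\lambda>n-2\ge1$ and $N>3$.

By \eqref{eq:form}, there are $b_0\in[0,b]$ and a smooth $\varphi>0$ with
\[
\Delta_g\varphi=(W-b_0)\varphi.
\]
If $M$ is closed, take a first eigenfunction of $\Delta_g-W$. Otherwise take
$b_0=b$ and use \cite[Theorem 1]{FCS}. Set
\[
a\df\varphi^{1/\lambda},\qquad\bg\df a^2g,\qquad\bnu\df a^2\nu_g,\qquad
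L\df a^{-2}\Delta_g.
\]
By Lemma~\ref{lem:TC} and $W\ge0$,
\begin{equation}\label{eq:aux}
\oRic_N\ge-ba^{-2}\,\bg\qquad\text{and}\qquad L\varphi\ge-ba^{-2}\varphi.
\end{equation}
At this stage we have no bound on $a$, and we do not assume that $\bg$ is
complete.

\subsection{Choice of scale}
We are free to multiply $\varphi$ by a constant. The next lemma chooses this
constant near a given point.

\begin{lemm}\label{lem:scale}
Let $x\in M$. After multiplying $\varphi$ by a positive constant depending on
$x$, the ball $\oB_{50}(x)$ is relatively compact, $a\ge1$ on $\oB_{50}(x)$, and
$\inf_{\oB_1(x)}a\le C$.
\end{lemm}

\begin{proof}
Put $\delta=1/200$, $\alpha=(1+1/\lambda)/2<1$ and $p=\alpha\lambda>1$. For a
constant $A\ge1$ to be chosen, let
\[
\zeta(s)\df s^{2-N}-1,\qquad
\eta(s)\df A\,\big[\zeta(\max\{s,\delta\})\big]_+^{\alpha}.
\]
The function $\eta$ is continuous, non-increasing, positive on $[0,1)$ and zero
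on $[1,\infty)$. Moreover $\eta(1/2)\ge1$, and $\int_0^1\di s/\eta(s)<\infty$
because $\alpha<1$.

Write $\rho=\od(x,\cdot)$ and consider the numbers $r>0$ such that
$a\ge r\eta(\rho/r)$ on $M$. They form a closed subset of $(0,\infty)$. It
contains all small $r$, and evaluation at $x$ shows that it is bounded. Let $R$
be its maximum.

A path issuing from $x$ with $\bg$-length less than $R$ has $g$-length at most
$\int_0^1\di s/\eta(s)$. As $g$ is complete, $\{\rho\le R\}$ is compact. By
local compactness, so is $\{\rho\le R+\eps\}$ for small $\eps>0$. If the
inequality $a\ge R\eta(\rho/R)$ were strict on this last set, then $R$ could be
increased. So there is a point $y$ with
\[
a(y)=R\eta(s),\qquad s\df\rho(y)/R<1.
\]

We claim that $s\le\delta$ if $A$ is large enough. Suppose $s>\delta$. Along a
minimizing $\bg$-geodesic from $x$ to $y$ we have $a\ge R\eta(s)$, hence
$\oRic_N\ge-b(R\eta(s))^{-2}\bg$. The weighted Laplacian comparison \cite{Qian},
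which only involves the curvature along this geodesic, gives
\[
-L\rho(y)\le\frac1R\left(\frac{N-1}s+\frac{\sqrt{Nb}}{\eta(s)}\right).
\]
If $y$ is a cut point, this holds up to an arbitrarily small error for Calabi's
upper barriers of $\rho$, and we use these in place of $\rho$. Let
$F=\eta^\lambda$, a non-increasing function. Then $\varphi-R^\lambda F(\rho/R)$
has a minimum at $y$, so $L\varphi\le L(R^\lambda F(\rho/R))$ at $y$. With
\eqref{eq:aux} we get, at the point $s$,
\[
F''+\frac{N-1}sF'\le\frac{\sqrt{Nb}\,|F'|}{\eta}+\frac{bF}{\eta^2}.
\]
Now $F=A^\lambda\zeta^p$ near $s$, and $\zeta''+(N-1)\zeta'/s=0$. The inequality
therefore reads
\[
p(p-1)(\zeta')^2\le\frac{p\sqrt{Nb}}A\,|\zeta'|\,\zeta^{1-\alpha}
+\frac b{A^2}\,\zeta^{2-2\alpha}.
\]
On $[\delta,1)$ we have $|\zeta'|\ge1$ and $0<\zeta\le\delta^{2-N}$. So this is
impossible for a suitable $A=A(n,N,b)$, and the claim follows.

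Multiplying $a$ by a constant multiplies $\rho$ and $R$ by the same constant, so
we can arrange that $R=100$. Then $a\ge R\eta(1/2)\ge1$ on $\oB_{50}(x)$, while
$\rho(y)\le1/2$ and $a(y)=100\,\eta(\delta)$.
\end{proof}

\subsection{A local gauge}
Fix $x$, normalize $\varphi$ as in Lemma~\ref{lem:scale}, and put
$D=\oB_{50}(x)$. On this relatively compact ball, $\oRic_N\ge-b\bg$. Hence the
$\bg$-balls of radius at most $10$ centered in $\oB_{10}(x)$ satisfy volume
doubling and the Poincar\'e inequality, with constants depending only on $N$ and
$b$. Both properties persist when $\bnu$ is multiplied by a weight bounded above
and below. We use two standard consequences, obtained by Moser iteration; see
\cite{SC92} and \cite[Chapters 2 and 5]{SC02}.

Let $y\in\oB_8(x)$ and $r\le2$. Let $\xi$ and $c$ be smooth functions on
$\oB_r(y)$ with $1\le\xi\le\xi_0$ and $|c|\le b$. Let
$L_\xi v\df Lv-2\langle d\log\xi,dv\rangle_{\bg}$ be the Laplacian of the
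measure $\xi^2\bnu$. Then, with $C=C(N,b,\xi_0)$, for $v>0$ on $\oB_r(y)$:
\begin{align}
L_\xi v=cv\quad&\Longrightarrow\quad
\sup_{\oB_{r/2}(y)}v\le C\inf_{\oB_{r/2}(y)}v,\label{eq:H}\\
L_\xi v\le bv\quad&\Longrightarrow\quad
v(y)^2\le C\fint_{\oB_r(y)}v^2\di\bnu.\label{eq:MV}
\end{align}

Let $G$ be the Dirichlet Green kernel of $L+b$ on $D$ with respect to $\bnu$.
(There is no boundary condition if $D=M$.) It is positive and symmetric. The
next proof moves the two variables of $G$ in turn, an idea we take from
Barlow \cite{Bar}.

\begin{lemm}\label{lem:3G}
For all $y,z,w\in\oB_2(x)$ we have $\min\{G(y,w),G(w,z)\}\le C\,G(y,z)$.
\end{lemm}

\begin{proof}
We may assume $y\ne z$. Put $r=\od(y,z)/2<2$. Exchanging $y$ and $z$ if needed,
we have $\od(y,w)\ge r$. By the maximum principle, $G(y,w)\le G(y,w')$ for some
$w'$ with $\od(y,w')=r$. Let $z'$ be the midpoint of a minimizing geodesic from
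$y$ to $z$.

Suppose that one variable of $G$ moves in $\oB_8(x)$ along a path of length at
most $r$, staying at distance at least $r/4$ from the other variable. By
\eqref{eq:H}, the value of $G$ then changes by a bounded factor. In particular
$G(y,z')\le CG(y,z)$, and it remains to show that $G(y,w')\le CG(y,z')$.

If $\od(w',z')\le r/2$, we move $w'$ to $z'$ along a minimizing geodesic.
Otherwise, consider a minimizing geodesic from $z'$ to $y$. Its point at
distance $t$ from $z'$ lies at distance at least $\max\{t,r/2-t\}\ge r/4$ from
$w'$. Hence $G(y,w')\le CG(z',w')$. The same argument with $z'$ and $w'$
exchanged gives $G(z',w')\le CG(z',y)$.
\end{proof}

This allows us to apply the following result.

\begin{theorem}[Frazier--Nazarov--Verbitsky {\cite[Theorem 3.1]{FNV}}]
\label{th:FNV}
Let $(\Omega,\mathfrak m)$ be a $\sigma$-finite measure space. Let
$G:\Omega\times\Omega\to(0,\infty]$ be a symmetric measurable kernel such that,
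for all $y,z,w\in\Omega$,
\[
G(y,z)^{-1}\le C_0\big(G(y,w)^{-1}+G(w,z)^{-1}\big).
\]
Suppose that $\cT u\df\int_\Omega G(\cdot,z)u(z)\di\mathfrak m(z)$ has norm at
most $\theta<1$ on $L^2(\mathfrak m)$. Then
$\sum_{j\ge0}\cT^j\un\le\exp\big(C(C_0,\theta)\,\cT\un\big)$.
\end{theorem}

\begin{lemm}\label{lem:local}
We have $1\le a\le C$ on $\oB_1(x)$. Moreover, every smooth $u>0$ with
$\Delta_gu\le Wu$ satisfies
\[
u(x)^2\le C\fint_{\oB_{1/2}(x)}u^2\di\bnu.
\]
\end{lemm}

\begin{proof}
We apply Theorem~\ref{th:FNV} with $\Omega=\oB_2(x)$ and $\mathfrak m=W\nu_g$.
The hypothesis on the kernel follows from Lemma~\ref{lem:3G}. For a bounded
function $u$ on $\Omega$, the formula $v=\cT u$ defines the solution
$v\in W^{1,2}_0(D)$ of
\begin{equation}\label{eq:T}
(\Delta_g+ba^2)v=\un_\Omega Wu.
\end{equation}
Since $a\ge1$ on $D$, inequality \eqref{eq:form} gives
\[
\int_\Omega v^2\di\mathfrak m
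\le\theta\int_D\big(|dv|_g^2+ba^2v^2\big)\di\nu_g
=\theta\int_\Omega uv\di\mathfrak m.
\]
Thus $\|\cT\|\le\theta$. Since $ba^2\ge1$ on $D$, the maximum principle and the
semigroup law give
\[
\cT\un\le\int_0^\infty e^{-t}e^{-t\Delta_g}W\di t
\le\sum_{j\ge0}e^{-j}\,\kato_1(W)\le2\Lambda.
\]
Therefore $\xi\df\sum_{j\ge0}\cT^j\un$ satisfies $1\le\xi\le C$ on $\Omega$.

As $\xi=\un+\cT\xi$, equation \eqref{eq:T} shows that $\xi$ is smooth in
$\Omega$ and that
\[
L\xi=(a^{-2}W-c)\xi,\qquad c\df b(1-1/\xi)\in[0,b].
\]
So for every smooth $u$,
\[
L_\xi\Big(\frac u\xi\Big)=\frac{\Delta_gu-Wu}{a^2\xi}+c\,\frac u\xi
\qquad\text{on }\Omega.
\]
If $u>0$ and $\Delta_gu\le Wu$, then \eqref{eq:MV} applies to $u/\xi$, which
proves the second assertion. For $u=\varphi$ we get
$L_\xi(\varphi/\xi)=(c-b_0a^{-2})\varphi/\xi$ with $|c-b_0a^{-2}|\le b$. By
\eqref{eq:H}, $\sup_{\oB_1(x)}\varphi\le C\inf_{\oB_1(x)}\varphi$. The first
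assertion now follows from Lemma~\ref{lem:scale}.
\end{proof}

\subsection{A global gauge}

\begin{proof}[Proof of Proposition \ref{prop:gauge}]
Choose $\chi_j\in\cC_c^\infty(M)$ with $0\le\chi_j\le1$, equal to $1$ on any
given compact set for $j$ large, and put $W_j=\chi_jW$. Let $\kappa\ge2b$. By
\eqref{eq:form}, the operator $\Delta_g+\kappa-W_j$ is coercive on
$W^{1,2}(M)=W^{1,2}_0(M)$. So there is a smooth $z_j\in W^{1,2}(M)$ with
$(\Delta_g+\kappa-W_j)z_j=W_j$.

Testing this equation with the negative part of $z_j$ shows that $z_j\ge0$.
Testing it with $(z_j-m)_+$, where $m$ is the maximum of $z_j$ on the support of
$\chi_j$, shows that $z_j\le m$. Hence $\psi_j\df1+z_j\ge1$ attains its maximum
$S$ at some point $x$. It satisfies
\[
(\Delta_g+\kappa-W_j)\psi_j=\kappa,\qquad\text{and so}\qquad
\Delta_g\psi_j\le W\psi_j.
\]

Normalize $\varphi$ at this point $x$ as in Lemma~\ref{lem:scale}, and let
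$\chi=\min\{1,(2-2\od(x,\cdot))_+\}$. Testing the equation with $\chi^2\psi_j$
gives
\[
\int_M\Big(|d(\chi\psi_j)|_g^2+(\kappa-W_j)\chi^2\psi_j^2\Big)\di\nu_g
=\int_M\Big(|d\chi|_g^2\psi_j^2+\kappa\chi^2\psi_j\Big)\di\nu_g.
\]
We use \eqref{eq:form} on the left, and \eqref{eq:energy} and $a\ge1$ on the
right, to obtain
\[
(\kappa-b)\int_{\oB_{1/2}(x)}\psi_j^2\di\nu_g\le(4S^2+\kappa S)\,\bnu(\oB_1(x)).
\]
The two assertions of Lemma~\ref{lem:local} and the doubling property of $\bnu$
now yield
\[
S^2\le C_*\,\frac{4S^2+\kappa S}{\kappa-b}\le\frac{8C_*}\kappa S^2+2C_*S,
\]
where $C_*$ is independent of $\kappa$, $j$ and $x$. We take $\kappa=2b+16C_*$
and find $S\le4C_*$. By interior elliptic estimates, a subsequence of $(\psi_j)$
converges in $\cC^\infty_{\mathrm{loc}}$. Its limit is the required function.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{A}]
By scaling we may take $T=1$. Let $\lambda=c_N$. The assumption on $N$ says
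exactly that $\theta\df\lambda\gamma<1$. Choose a smooth $V$ with
$\Ricm\le V\le\Ricm+1$. Proposition~\ref{prop:gauge} applies to $W=\lambda V$,
with $b=(\beta+1)/\gamma$ and $\Lambda=\lambda(\Gamma+1)$. It provides $\psi$
with $1\le\psi\le C$ and $\Delta_g\psi\ge(\lambda\Ricm-\kappa)\psi$.

Let $h=\lambda^{-1}\log\psi$. Then $0\le h\le C$, so the time change by $h$ is
complete. By Lemma~\ref{lem:TC} it satisfies $\BE(-\kappa/\lambda,N)$, hence
$\RCD(-\kappa/\lambda,N)$.
\end{proof}

\begin{rem}
The hypotheses of Theorem~\ref{A} are also necessary for such a gauge to exist.
Suppose that $1\le\psi\le A$ and $\Delta_g\psi\ge(\lambda\Ricm-\kappa)\psi$ with
$\lambda>n-2$ and $\kappa\ge0$. Testing with $\phi^2/\psi$ gives \eqref{F} with
$\gamma=1/\lambda$ and $\beta=\kappa T/\lambda$. Moreover
$(\Delta_g+\kappa)\psi\ge\lambda\Ricm$, so the maximum principle gives
$\kato_T(M^n,g)\le Ae^{\kappa T}/\lambda$.
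\end{rem}

\section{Proof of Theorem \ref{B}}\label{sec:B}

\subsection{Comparison in effective dimension one}
Comparison theorems for $\oRic_1$ go back to \cite{WY}, and interpolation
inequalities with coefficients depending on the weight are proved in \cite{KS}.
We derive from the same differential inequality the form needed here.

\begin{prop}\label{prop:one}
Let $(M^n,\bg,\bnu=e^{-f}\nu_{\bg})$ be complete, with $\oRic_1\ge-K\bg$ for
some $K>0$ and $1\le e^{2f/(n-1)}\le q$. Then it satisfies
\[
\MCP\big(-qK,\,1+q(n-1)\big)\qquad\text{and}\qquad\QCD(q^{n-1},-q^2K,\,n).
\]
Moreover, for all $x\in M$ and $0<r\le R$,
\begin{equation}\label{eq:vol}
\frac{\bnu(\oB_R(x))}{R^n}\le q^{n-1}e^{q^2KR^2/6}\,\frac{\bnu(\oB_r(x))}{r^n}.
\end{equation}
\end{prop}

\begin{proof}
Let $c:[0,\ell]\to M$ be a unit speed geodesic. Let $j$ be continuous on
$[0,\ell]$, positive and $\cC^2$ on $(0,\ell)$, with
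\begin{equation}\label{eq:jac}
(n-1)j''\le-\Ric_{\bg}(\dot c,\dot c)\,j.
\end{equation}
Along $c$, put $u=e^{-f/(n-1)}j$ and $w=e^{2f/(n-1)}$. With
$\alpha=\sqrt{K/(n-1)}$, we compute
\[
(wu')'=wu\left(\frac{j''}j-\frac{f''}{n-1}-\frac{(f')^2}{(n-1)^2}\right)
\le-\frac{\oRic_1(\dot c,\dot c)}{n-1}\,wu\le\alpha^2wu.
\]
In the parameter $s=\int\di r/w$, this gives $u_{ss}\le\alpha^2q^2u$.

Fix $t\in(0,1)$, and let $s_0,s_1$ be the $s$-lengths of $[0,t\ell]$ and
$[t\ell,\ell]$. By the maximum principle,
\[
u(t\ell)\ge\frac{u(0)}{\Theta(\alpha qs_1,\alpha qs_0)}
+\frac{u(\ell)}{\Theta(\alpha qs_0,\alpha qs_1)},
\]
where
\[
\Theta(X,Y)\df\frac{\sinh(X+Y)}{\sinh X}=\cosh Y+\coth X\sinh Y.
\]
Take $X=\alpha t\ell$ and $Y=\alpha(1-t)\ell$. Since $qs_0\ge t\ell$ and
$s_1\le(1-t)\ell$, we have $\Theta(\alpha qs_0,\alpha qs_1)\le\Theta(X,qY)$.
Furthermore,
\[
\Theta(X,qY)\le\Theta(X,Y)^q\qquad\text{and}\qquad
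\Theta(X,qY)\le q\,\Theta(qX,qY).
\]
The first inequality holds because $\log\Theta(X,\cdot)$ is concave and vanishes
at $0$. The second holds because $\coth X\le q\coth(qX)$. The coefficient of
$u(0)$ is treated in the same way, and we obtain
\begin{align}
u(t\ell)&\ge\sigma_\alpha^{(t)}(\ell)^q\,u(\ell),\label{eq:a}\\
u(t\ell)&\ge q^{-1}\Big(\sigma_{q\alpha}^{(1-t)}(\ell)\,u(0)
+\sigma_{q\alpha}^{(t)}(\ell)\,u(\ell)\Big).\label{eq:b}
\end{align}

First let $j^{n-1}$ be the density of $\nu_{\bg}$ in polar coordinates at $x$.
It satisfies \eqref{eq:jac} up to the cut locus. The contraction of ratio $t$
towards $x$ has $\bnu$-Jacobian $t\,(u(t\ell)/u(\ell))^{n-1}$ at $c(\ell)$. So
\eqref{eq:a} is the stated $\MCP$ condition. By \eqref{eq:b} and the bounds
$z\le\sinh z\le ze^{z^2/6}$, this Jacobian is also at least
$q^{1-n}t^ne^{-q^2K\ell^2/6}$. Integrating over $\oB_R(x)$ with $t=r/R$ gives
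\eqref{eq:vol}.

Next consider a Wasserstein geodesic $(\rho_t\bnu)$. Along almost every
transport geodesic, the Riemannian Jacobian of the transport map at time $t$
factors as $P(t)\,j(t\ell)^{n-1}$, where $P$ is positive and concave and $j$
satisfies \eqref{eq:jac}; see \cite[proof of Theorem 1.7]{St06} or
\cite[Chapter 14]{Vil}. By the change of variables formula, $1/\rho_t(c_t)$ is a
constant multiple of $P(t)\,u(t\ell)^{n-1}$. The concavity of $P$, inequality
\eqref{eq:b} and H\"older's inequality give
\begin{multline*}
P(t)^{\frac1n}u(t\ell)^{1-\frac1n}\\
\ge q^{-\frac{n-1}n}\Big(
\tau^{(1-t)}_{-q^2K,n}(\ell)\,P(0)^{\frac1n}u(0)^{1-\frac1n}
+\tau^{(t)}_{-q^2K,n}(\ell)\,P(1)^{\frac1n}u(\ell)^{1-\frac1n}\Big).
\end{multline*}
This is the $\QCD$ inequality. Along constant geodesics it holds with $Q=1$,
because the $n$-th root of the Jacobian is then concave.
\end{proof}

\subsection{Conclusion}

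\begin{proof}[Proof of Theorem \ref{B}]
If $\kato=0$, then $\Ric_g\ge0$ and we take $h=0$. Otherwise define $\lambda$
and $\beta=\beta(n,\gamma)>0$ by
\[
\lambda\df\frac{\gamma}{\gamma_n\kato}\ge\frac1{\gamma_n}=c_1,\qquad
1-e^{-\beta}=\frac12\Big(1+\frac\gamma{\gamma_n}\Big).
\]
Then $\kato_T(\lambda\Ricm)=\gamma/\gamma_n<1-e^{-\beta}$. So a smooth
$W\ge\lambda\Ricm$ which is uniformly close enough to $\lambda\Ricm$ satisfies
$\kato_T(W)\le1-e^{-\beta}$. Under this condition, \cite[Corollary 3.2]{CMT}
provides a solution of
\[
\Delta_g\psi-W\psi+\frac{2\beta}T\psi=\frac{2\beta}T,\qquad1\le\psi\le2e^\beta,
\]
and $\psi$ is smooth by elliptic regularity.

Let $h=\lambda^{-1}\log\psi$. Since $1/\lambda=\gamma_n\kato/\gamma$,
Lemma~\ref{lem:TC} with $N=1$ gives
\begin{equation}\label{eq:Ric1}
0\le h\le C_1\kato\qquad\text{and}\qquad\oRic_1\ge-\frac{C_1\kato}T\,\bg
\end{equation}
for some $C_1=C_1(n,\gamma)$. As $f=(n-2)h$, Proposition~\ref{prop:one} applies
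with $K=C_1\kato/T$ and $q=e^{2C_1\kato}\le1+C\kato$. The theorem follows,
because both conditions are monotone in their parameters.
\end{proof}

\section{Consequences for manifolds and limit spaces}\label{sec:cons}

\subsection{Volume comparison and Poincar\'e inequality}

\begin{proof}[Proof of Corollary \ref{C}]
The case $\Ric_g\ge0$ is classical, so we exclude it. Condition \eqref{S} holds
with $R^2$ in place of $T$. Let $h$ be given by \eqref{eq:Ric1} for this value,
and put $m=C_1\kato_{R^2}(M^n,g)\le C_1\gamma_n$. Then
\[
B_R(x)\subset\oB_{e^mR}(x),\qquad\oB_r(x)\subset B_r(x),\qquad
\nu_g\le\bnu\le e^{2m}\nu_g.
\]
We apply \eqref{eq:vol} to the radii $r$ and $e^mR$, with $q=e^{2m}$ and
$K=m/R^2$. This gives
\[
\cV(x,R)\le\exp\big(3nm+me^{6m}/6\big)\,\cV(x,r),
\]
which proves \eqref{eq:BG}.

On a weighted manifold, $\MCP(-K,N)$ implies the weak $L^1$-Poincar\'e
inequality on balls of radius $r$, with constants depending only on $N$ and an
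upper bound for $Kr^2$ \cite{vR}. We apply this to the time change of
Theorem~\ref{B}. Since $0\le h\le C(n,\gamma)$, inequality \eqref{eq:P} follows.
\end{proof}

\begin{rem}
As $\oRic_1\ge\oRic_N$, Proposition~\ref{prop:one} also applies to the time
change of Theorem~\ref{A}. Under the hypotheses of that theorem we thus have
$\cV(x,R)\le C(n,\gamma,\beta,\Gamma)\,\cV(x,r)$ for $0<r\le R\le\sqrt T$.
\end{rem}

\subsection{Limit spaces}
By \eqref{eq:BG} and Gromov's theorem, the pointed manifolds satisfying
\eqref{S} with fixed $n,T,\gamma$ form a precompact class. For non-collapsed
limits, no integrability condition on $t\mapsto\kato_t$ is needed to obtain
Ahlfors regularity or a volume density.

\begin{prop}
Let $(X,\mathsf d,\mu,o)$ be a pointed measured Gromov--Hausdorff limit of
manifolds $(M_i^n,g_i,\nu_{g_i},o_i)$ satisfying \eqref{S} with fixed $T$ and
$\gamma$, and such that $\inf_i\nu_{g_i}(B_{\sqrt T}(o_i))>0$. Then $\mu$ is
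locally Ahlfors $n$-regular. If moreover
$\eps(t)\df\sup_i\kato_t(M_i^n,g_i)$ tends to $0$ with $t$, then
$\lim_{r\to0}\mu(B_r(x))/(\omega_nr^n)$ exists and lies in $(0,1]$ for every
$x\in X$.
\end{prop}

\begin{proof}
Let $\cV_X$ be the volume ratio of $\mu$. It is positive, by uniform local
doubling. On a manifold $\cV(x,r)\to1$ as $r\to0$. So \eqref{eq:BG} gives, in
the limit,
\[
\cV_X(x,R)\le e^{C\eps(R^2)}\min\{1,\cV_X(x,r)\}\qquad(0<r\le R\le\sqrt T).
\]
This proves the first claim. For the second, take the lower limit as $r\to0$,
and then the upper limit as $R\to0$.
\end{proof}

\section{Optimality}\label{sec:ex}

\subsection{Proof of Theorem \ref{Dthm}}
We use two elementary facts. First, let $U>0$ be a bounded $\cC^2$ function with
$\Delta_gU\ge\Ricm$. The maximum principle gives
\begin{equation}\label{eq:U}
\int_0^te^{-s\Delta_g}\Ricm\di s\le U-e^{-t\Delta_g}U.
\end{equation}
In particular $\kato_t(M^n,g)\le\sup U$ for all $t$. Testing with $\phi^2/U$
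shows that \eqref{F} holds with $\gamma=\sup U$ and $\beta=0$. These two
conclusions remain true for every constant multiple of $g$.

Second, let $g=dr^2+\varrho(r)^2g_{\mathbb S^{n-1}}$ with $|\varrho'|\le1$. The
radial Ricci eigenvalue is $-(n-1)\varrho''/\varrho$, and the tangential one is
$-\varrho''/\varrho+(n-2)(1-(\varrho')^2)/\varrho^2$. Hence
$\Ricm=(n-1)\varrho''_+/\varrho$. In the examples below, the equation
$\Delta_gU=\Ricm$ is solved by
\begin{equation}\label{eq:pot}
U(r)=\int_{|r|}^\infty\varrho(s)^{1-n}
\left(\int_0^s\Ricm\,\varrho^{n-1}\right)\di s.
\end{equation}

\begin{proof}[Proof of i)]
Fix $m\in(1/\gamma_n,1)$ and a small $\eps>0$. On $\R^n$, take a smooth
$\varrho$ equal to $r$ near $0$, such that:
\begin{itemize}
\item $\varrho$ is concave where $\varrho\le\eps$;
\item $\varrho'=m$ where $\eps\le\varrho\le1$;
\item $\varrho$ is convex on the shell $\Sigma=\{1\le\varrho\le1+\eps\}$;
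\item $\varrho'=1$ where $\varrho\ge1+\eps$.
\end{itemize}
Then $\Ricm$ is supported in $\Sigma$. As $\eps\to0$, we have
$\int\Ricm\varrho^{n-1}\di r\to(n-1)(1-m)$. So both $\sup U$ and $\min_\Sigma U$
tend to $\gamma_n(1-m)<1/(n-2)$. For small $\eps$, every metric $t^2g$ therefore
satisfies the two bounds in i).

Suppose that each of these metrics has a time change with $0\le h\le C$ and
$\oRic_\infty\ge-K\bg$. By \eqref{eq:rule}, evaluated in the radial direction,
\[
\Delta_gh-(n-2)(\partial_rh)^2\ge\Ricm-Ke^{2C}t^2\qquad
\text{on }E\df\{\eps\le\varrho\le1/\eps\}.
\]
By Jensen's inequality, the spherical average $h_0$ of $h$ satisfies the same
inequality. Thus $\phi=e^{(n-2)h_0}$ takes values in $[1,A]$, where
$A=e^{(n-2)C}$. With $\phi_0=\min_\Sigma\phi$, it satisfies
\[
\Delta_g\phi\ge(n-2)\phi_0\,\Ricm-O(t^2)\qquad\text{on }E.
\]
Let $U_E$ solve $\Delta_gU_E=\Ricm$ in $E$ with zero boundary values. The
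maximum principle gives $\phi\ge1+(n-2)\phi_0U_E-O(t^2)$. We take the minimum
over $\Sigma$, divide by $\phi_0$ and let $t\to0$, which gives
\[
(n-2)\min_\Sigma U_E\le1-1/A.
\]

The function $U-U_E$ is radial and harmonic in $E$, so it is affine in the
variable $\int\varrho^{1-n}\di r$. As $\eps\to0$, it stays bounded on the inner
boundary and tends to $0$ on the outer one. In that variable, the distance from
$\Sigma$ to the inner boundary tends to infinity, while the distance to the
outer boundary stays bounded. Hence $U-U_E\to0$ on $\Sigma$, and we obtain
$(n-1)(1-m)\le1-1/A$. This is false for $m$ close to $1/\gamma_n$.
\end{proof}

\begin{proof}[Proof of ii)]
On $\R\times\mathbb S^{n-1}$, take $\varrho$ smooth, even and convex, with
$\varrho(0)=1$ and $\varrho'=1$ on $[\eps,\infty)$, where $\eps\le1/2$. Then
\[
n-1\le I\df\int_0^\eps\Ricm\,\varrho^{n-1}\di r\le(n-1)(1+\eps)^{n-2},
\]
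and $U=I\varrho^{2-n}/(n-2)$ for $|r|\ge\eps$. It follows that
\[
\max\{\varrho,2\}^{2-n}\le U\le\gamma_n+C(n)\eps,\qquad\text{and}\qquad
U\le\tfrac34\gamma_n\ \text{ on }\{\varrho\ge2\}.
\]

Fix a smooth function $\Xi>0$ on $[1,\infty)$ which is constant on $[1,2]$,
equal to $s^{2-n}$ for $s\ge3$, and at most $\max\{s,2\}^{2-n}$. The region
$\{\varrho\ge2\}$ is Euclidean, so $\Delta_g\Xi(\varrho)\le C(n)\,\Xi(\varrho)$
independently of $\eps$. Since $\Xi(\varrho)$ vanishes at infinity, the maximum
principle gives
\[
e^{-T\Delta_g}U\ge e^{-T\Delta_g}\,\Xi(\varrho)\ge e^{-C(n)T}\,\Xi(\varrho).
\]
By \eqref{eq:U},
\[
\kato_T(M^n,g)\le\max\Big\{\tfrac34\gamma_n,\
\gamma_n+C(n)\eps-e^{-C(n)T}\Xi(1)\Big\}.
\]
For each $T$ we can thus choose $\eps$ so that
$\kato_1(M^n,g/T)=\kato_T(M^n,g)<\gamma_n$.

Let $x\in\{r=0\}$, and let $u$ be a fixed smooth function of $r$ equal to $\pm1$
for $\pm r\ge1$. For large $T$,
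\[
\inf_c\int_{B_{\sqrt T}(x)}|u-c|\di\nu_g\ge\frac{T^{n/2}}{C(n)},\qquad
\sqrt T\int_M|du|_g\di\nu_g\le C(n)\sqrt T.
\]
So \eqref{eq:P} fails on a unit ball of $g/T$ once $T$ is large enough.
\end{proof}

\begin{proof}[Proof of iii)]
Take the manifold of ii). Define $U$ by \eqref{eq:pot}, with $\Ricm$ replaced by
$\Ricm+\eta\chi(\varrho)$, where $\chi\ge0$ is smooth, equal to $1$ on $[1,4]$
and zero on $[5,\infty)$. Fix $\eps,\eta>0$ so small that $\sup U<\gamma$. Each
half $\{\pm r\ge\eps\}$ is the exterior of a Euclidean ball, and
$U=c\varrho^{2-n}$ for $\varrho\ge5$.

Choose $p_1,\dots,p_\ell\in\R^n$ at mutual distances at least $d\gg1$. Around
each $p_i$, remove a ball and attach a new Euclidean end through a copy of the
neck $\{|r|\le\eps\}$. Let $U_i$ be the copy of $U$ associated with the $i$-th
neck, modified near each $p_j$ with $j\ne i$ as follows. On the annulus
$\{2\le|y-p_j|\le3\}$, interpolate with a fixed cut-off function between
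$c|y-p_i|^{2-n}$ and the constant $c|p_j-p_i|^{2-n}$. Then extend by this
constant over the $j$-th neck and end.

The modification changes $\Delta_gU_i$ by $O(d^{1-n})$, and only on these
annuli, where $\Delta_gU_j=\Ricm+\eta$. At each point, all but one of the $U_i$
are $O(d^{2-n})$. For $d$ large we thus have $\Delta_g\sum_iU_i\ge\Ricm$ and
$\sum_iU_i\le\gamma$. Hence $\kato_t\le\gamma$ for all $t$.

Let $x_R$ be a point in one end at distance $R$ from the necks. The ball
$B_R(x_R)$ is Euclidean, while $B_{2R}(x_R)$ has volume at least
$(\ell-o(1))\omega_nR^n$ as $R\to\infty$. It remains to take $\ell>C$, take $R$
large, and rescale.
\end{proof}

\subsection{The hypotheses of Theorem \ref{A}}

\begin{exam}\label{ex:strict}
Fix $A>0$ and a nonzero $\chi\in\cC_c^\infty(\{1<|y|<2\})$. For $\ell\ge A$,
consider on $\R^n$ the metric
\[
g_\ell=e^{2u_\ell}g_{\mathrm{eucl}},\qquad
u_\ell(y)=\frac A\ell\sum_{j=0}^{\ell-1}\chi(2^jy).
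\]
Below, $c,C>0$ depend only on $n$ and $\chi$. The function $\Ricm$ is supported
in $\ell$ dyadic annuli, and is at most $CA\ell^{-1}|y|^{-2}$. By Hardy's
inequality, \eqref{F} holds with $\gamma=CA/\ell$ and $\beta=0$.

The scalar curvature is at most
$2(n-1)e^{-2u_\ell}\Delta_{\mathrm{eucl}}u_\ell$, and
$\Delta_{\mathrm{eucl}}\chi$ is negative somewhere. So
$\Ricm\ge cA\ell^{-1}|y|^{-2}$ on a fixed proportion of each annulus. The
metrics $g_\ell$ are uniformly equivalent to $g_{\mathrm{eucl}}$, so their heat
kernels obey uniform two-sided Gaussian bounds \cite{SC92}. Each annulus
therefore contributes at most $CA/\ell$ to $\kato_T$. When $4^{-j}\le T$, the
$j$-th annulus contributes at least $cA/\ell$ at the origin. Hence, for every
$T>0$,
\[
cA\le\liminf_{\ell\to\infty}\kato_T(\R^n,g_\ell)
\le\sup_\ell\kato_T(\R^n,g_\ell)\le CA.
\]
If $A$ is large, the sequence satisfies \eqref{D} for no common $T$. Yet
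Theorem~\ref{A} applies for all large $\ell$ with fixed constants, and with $N$
as close to $n$ as we wish.
\end{exam}

\begin{exam}\label{ex:need}
Let $n\ge4$ and $\eps,\delta\in(0,1)$. Equip $\R\times\R^{n-1}$ with the metric
$g=(\delta^2+|y|^2)^\eps(dz^2+dy^2)$, and put
$w=(\delta^2+|y|^2)^{(n-2)\eps/2}$. Then
\[
\Ricm\di\nu_g\le C(n)\,\eps\,|y|^{-2}w\di z\di y,\qquad
|d\phi|_g^2\di\nu_g=|\nabla\phi|^2w\di z\di y.
\]
Since $\operatorname{div}(wy/|y|^2)\ge(n-3)w/|y|^2$, Hardy's inequality holds
for the weight $w$ with constant $4/(n-3)^2$. So \eqref{F} holds with $\beta=0$
and $\gamma=C(n)\eps$, which is as small as we wish.

On the other hand, $B_3(0)$ contains $\{|z|\le\delta^{-\eps},\ |y|\le1\}$. For a
fixed unit vector $y_0$, the points $(z,y_0)$ with $z\in\mathbb Z$ are at mutual
distances at least $1/4$. As $\delta\to0$, the number of these points in
$B_3(0)$ tends to infinity. So these manifolds are not uniformly bi-Lipschitz
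equivalent to $\RCD(-K,N)$ spaces with fixed $K$ and finite $N$. The bound on
$\kato_T$ therefore cannot be removed from Theorem~\ref{A}.
\end{exam}

\begin{thebibliography}{BRRT26}

\bibitem[AX24]{AX} G.~Antonelli and K.~Xu, \emph{New spectral Bishop--Gromov and
Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem[Bar05]{Bar} M.~T.~Barlow, \emph{Some remarks on the elliptic Harnack
inequality}, Bull. London Math. Soc. 37 (2005).

\bibitem[BT26]{BT} M.~Bormann and D.~Tewodrose, \emph{A Dynkin condition for
manifolds with boundary}, arXiv:2605.31223.

\bibitem[BC17]{BC} V.~Bour and G.~Carron, \emph{A sphere theorem for three
dimensional manifolds with integral pinched curvature}, Comm. Anal. Geom. 25
(2017).

\bibitem[BRRT26]{BRRT} M.~Braun, C.~Rigoni, C.~Rose and D.~Tewodrose,
\emph{Doubling, Poincar\'e and Gromov--Hausdorff precompactness for tamed
spaces}, arXiv:2610.11478.

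\bibitem[Car19]{Car} G.~Carron, \emph{Geometric inequalities for manifolds with
Ricci curvature in the Kato class}, Ann. Inst. Fourier 69 (2019).

\bibitem[CMT23]{CMT} G.~Carron, I.~Mondello and D.~Tewodrose, \emph{Kato meets
Bakry--\'Emery}, arXiv:2305.07428.

\bibitem[CR21]{CR} G.~Carron and C.~Rose, \emph{Geometric and spectral estimates
based on spectral Ricci curvature assumptions}, J. Reine Angew. Math. 772
(2021).

\bibitem[Dev19]{Dev} B.~Devyver, \emph{Heat kernel and Riesz transform of
Schr\"odinger operators}, Ann. Inst. Fourier 69 (2019).

\bibitem[FCS80]{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of
complete stable minimal surfaces in $3$-manifolds of non-negative scalar
curvature}, Comm. Pure Appl. Math. 33 (1980).

\bibitem[FNV14]{FNV} M.~Frazier, F.~Nazarov and I.~E.~Verbitsky, \emph{Global
estimates for kernels of Neumann series and Green's functions}, J. London Math.
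Soc. 90 (2014); arXiv:1403.3945.

\bibitem[HW26]{HW} H.~Hong and G.~Wang, \emph{Mixed radial volume comparison
under spectral Ricci bounds}, arXiv:2609.02430.

\bibitem[KS20]{KS} K.~Kuwae and Y.~Sakurai, \emph{Lower $N$-weighted Ricci
curvature bound with $\eps$-range and displacement convexity of entropies},
arXiv:2009.12986.

\bibitem[Mil21]{Mil} E.~Milman, \emph{The quasi curvature-dimension condition
with applications to sub-Riemannian manifolds}, Comm. Pure Appl. Math. 74
(2021).

\bibitem[Oht07]{Oh} S.~Ohta, \emph{On the measure contraction property of metric
measure spaces}, Comment. Math. Helv. 82 (2007).

\bibitem[Qia97]{Qian} Z.~Qian, \emph{Estimates for weighted volumes and
applications}, Quart. J. Math. Oxford 48 (1997).

\bibitem[vR08]{vR} M.-K.~von Renesse, \emph{On local Poincar\'e via
transportation}, Math. Z. 259 (2008).

\bibitem[SC92]{SC92} L.~Saloff-Coste, \emph{Uniformly elliptic operators on
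Riemannian manifolds}, J. Differential Geom. 36 (1992).

\bibitem[SC02]{SC02} L.~Saloff-Coste, \emph{Aspects of Sobolev-type
inequalities}, Cambridge University Press, 2002.

\bibitem[Stu06]{St06} K.-T.~Sturm, \emph{On the geometry of metric measure
spaces. II}, Acta Math. 196 (2006).

\bibitem[Stu18]{St18} K.-T.~Sturm, \emph{Ricci tensor for diffusion operators
and curvature-dimension inequalities under conformal transformations and time
changes}, J. Funct. Anal. 275 (2018).

\bibitem[Vil09]{Vil} C.~Villani, \emph{Optimal transport, old and new},
Springer, 2009.

\bibitem[Wu26]{Wu} Y.~Wu, \emph{Relative volume comparison theorem under Kato
type conditions}, arXiv:2609.30156.

\bibitem[WY16]{WY} W.~Wylie and D.~Yeroshkin, \emph{On the geometry of
Riemannian manifolds with density}, arXiv:1602.08000.

\end{thebibliography}
\end{document}
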